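\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}

\title[Non-uniqueness for the singular kinetic C-S model]{Non-uniqueness from smooth data and failure of the mean-field limit for the singular C-S model in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\an}{\mathrm{an}}
\newcommand{\len}{\mathrm{le}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\begin{abstract}
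We study the kinetic Cucker-Smale (C-S) equation with weight $|x|^{-\beta}$, $0<\beta<1$. On the real line, a first order reduction gives a well-posed dynamics and a global mean-field limit. We prove that both fail in every dimension $d\ge2$, for every $\beta\in(0,1)$, and already for smooth data. There is a probability density in $C_c^\infty(\bbr^{2d})$ whose solution becomes singular at a finite time and then has a continuum of continuations. All of them are integrable functions, are smooth away from one point of space, and satisfy the energy equality. Each is a limit of smooth solutions whose data converge in $C^\infty$, and a limit of solutions of the particle system.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Birds, fish and robots can reach a common velocity without a leader, and many models have been designed to explain this \cite{CS,V}. In the model of Cucker and Smale \cite{CS}, each agent relaxes towards the velocities of the others:
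\begin{equation}\label{A1}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\ne i}\psi(x_i-x_j)(v_j-v_i),\qquad (x_i,v_i)\in\bbr^{2d}.
\end{equation}
A large flock is described by the kinetic equation \cite{HT}
\begin{equation}\label{A2}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(F[f]f)=0,\qquad F[f](x,v)=\int\psi(x-y)(w-v)\,f(dy,dw).
\end{equation}
For Lipschitz weights, \eqref{A2} is globally well posed and is the mean-field limit of \eqref{A1} \cite{CCR,HL}; see \cite{Sh} for bounded rough weights. We consider the singular weight
\[
\psi(x)=|x|^{-\beta},\qquad 0<\beta<1 .
\]
This is the range in which particles can collide and stick \cite{CCMP,P1}.

On the real line the singular model is well understood. Zhang and Zhu \cite{ZZ} integrated \eqref{A1} once, and obtained uniqueness and a complete classification of the asymptotic behavior. Choi and Zhang \cite{CZ} used this reduction to prove a uniform-in-time mean-field limit with a unique limit. Peszek and Poyato \cite{PP} developed a well-posedness theory of weak solutions, on the line and for a matrix-valued variant which keeps the reduction. For \eqref{A1} with $d\ge2$ the reduction is not available, and this case is left open in \cite{ZZ}. The particle system is still uniquely solvable \cite{P1,P2}. Carrillo, Choi and Hauray \cite{CCH} proved local-in-time well-posedness of \eqref{A2}. For $\beta<1/2$, Mucha and Peszek \cite{MP} obtained global measure solutions as subsequential limits of particle solutions, and proved uniqueness for data with finitely many atoms. A mean-field limit with cut-off is given in \cite{HKPZ}. These works leave three questions for $d\ge 2$.

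\begin{itemize}
\item (Q1) Is the global solution of \eqref{A2} unique, at least when the datum is smooth?
\item (Q2) If not, is one solution singled out by the energy equality, or by approximation with smooth solutions?
\item (Q3) Do particle solutions have a limit for all times when their initial data converge to a smooth density?
\end{itemize}

We answer all three in the negative, for every $d\ge2$ and every $\beta\in(0,1)$. First, we construct a datum in $C_c^\infty$ with a continuum of solutions. They agree up to a blow-up time $T$ and are smooth away from $x=0$ at all times. Second, each of them satisfies the energy equality and is a limit of smooth solutions whose data converge in $C^\infty$ (Theorem \ref{T5.1}). Third, each is a limit of solutions of \eqref{A1}, so the mean-field limit fails (Corollary \ref{C5.1}).

The datum is a sum of generations of rapidly decreasing mass. Each generation is a small machine with two tasks. Before $T$ it builds the next one. A heavy body supplies friction, fast clouds supply alternating tidal kicks, and together they contract a neighborhood of the origin in all $2d$ directions at nearly the same rate. So the next generation, initially very small in $C^\infty$, becomes dense enough to run the same program faster. After $T$ each generation acts as an amplifier. It picks up the far field of the next generation and magnifies it through a chain of close encounters. The amplifiers run from small scales to large ones, and their total gain is infinite.

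The idea of a self-replicating machine comes from Tao's work on an averaged Navier-Stokes equation \cite{T}; see also the layered constructions of \cite{CM}. Confinement by alternating kicks is the strong focusing principle of accelerator physics \cite{CLS}. Bressan and Nguyen \cite{BN} used an infinite cascade of collisions to show non-uniqueness for sticky particles with atomic data. For recent non-uniqueness results on the Vlasov-Poisson equation, see \cite{I,VP}.

Section \ref{sec:2} contains definitions, elementary estimates and the choice of parameters. In Section \ref{sec:3} we construct smooth solutions with finitely many generations. In Section \ref{sec:4} we show how they amplify a perturbation. The main results are proved in Section \ref{sec:5} and summarized in Section \ref{sec:6}. Two proofs are placed in appendices.

\section{Preliminary}\label{sec:2}

Throughout, $d\ge2$ and $0<\beta<1$. In particular $|x|^{-1-\beta}$ is locally integrable.

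\subsection{Preliminary concepts and previous results}
Besides $F[f]$, we use the friction and the tidal strength
\[
a[f](x)=\int\psi(x-y)\,f(dy,dw),\qquad \Lambda[f](x,v)=\int\frac{|v-w|}{|x-y|^{1+\beta}}\,f(dy,dw).
\]

\begin{definition}
A weak solution on $[0,1]$ is a nonnegative $f\in C([0,1];L^1)$ with compact support and $\sup_t\int a[f]f<\infty$, which satisfies \eqref{A2} in distributions. It is smooth on a set if all its derivatives in $(x,v)$ are continuous there.
\end{definition}

Testing with $|v|^2$ shows that every weak solution satisfies the energy equality
\[
\frac{d}{dt}\int|v|^2f=-\iint\psi(x-y)|v-w|^2f(x,v)f(y,w).
\]
We use the following standard facts; compare \cite{CCH}. A datum in $C_c^\infty$ has a unique smooth solution for short positive and negative times, and this solution depends continuously on the datum. It persists, with bounds in every $C^k$, as long as its support and its spatial density $\int f\,dv$ stay bounded. Indeed, such bounds control $F$ and $a$ in $C^1$, a $C^{k-1}$ bound on $f$ controls them in $C^k$, and along the characteristics $Z=(X,V)$ we have
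\begin{equation}\label{B1}
f(t,Z(t))=f(t',Z(t'))\exp\Big(d\int_{t'}^ta(X)\Big).
\end{equation}
The particle system has global solutions with $x_i\in C^1$ which solve \eqref{A1} between collision times \cite{P1}. The next lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{L2.1}
Let $f$ be a smooth solution on $[0,1]$ with mass one. There are $N$-particle solutions of \eqref{A1} whose empirical measures converge weakly to $f(t)$ as $N\to\infty$, uniformly on $[0,1]$.
\end{lemma}

\subsection{Elementary estimates}
With $\hat\psi=\min\{\psi(x),\psi(\tilde x)\}$, the mean value theorem gives
\begin{equation}\label{B2}
|\psi(\tilde x)\tilde w-\psi(x)w-\hat\psi\,(\tilde w-w)|\le|\tilde x-x|\Big(\frac{|w|}{|x|^{1+\beta}}+\frac{|\tilde w|}{|\tilde x|^{1+\beta}}\Big).
\end{equation}
Hence, for $z=(x,v)$, $z'=(x',v')$ and $\hat a=\int\min\{\psi(x-y),\psi(x'-y)\}\,f(dy,dw)$,
\begin{equation}\label{B3}
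|F(z)-F(z')+\hat a\,(v-v')|\le(\Lambda(z)+\Lambda(z'))\,|x-x'|.
\end{equation}
Our solutions are even under $z\mapsto-z$. Then $F$ is odd, and the choice $z'=-z$ turns an estimate for pairs of characteristics into an estimate for a single one.

If $f$ has mass at most $\mu$ and spatial density at most $C\mu r^{-d}$, then
\begin{equation}\label{B4}
\int|x-y|^{-\gamma}f(dy,dw)\le C\mu r^{-\gamma},\qquad\gamma=\beta,\ 1+\beta .
\end{equation}
If moreover $f$ is supported in $|y|\le Cr$, one may replace $r$ by $r+|x|$ on the right.

We also use a weighted Gronwall inequality. If $\dot x=v$, $|\dot v|\le C(\varpi|v|+\varpi^2|x|)$ and $|\dot\varpi|\le\varpi^2$, then in both directions of time
\begin{equation}\label{B5}
|v|+\varpi|x|\ \text{ changes by a factor of at most }\ \exp\Big(C\int\varpi\,dt\Big).
\end{equation}

A unit mass on the line $y+s\omega$ gives the particles near the origin a kick with linear part
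\begin{equation}\label{B6}
\mathsf k(y,\omega)=\int_\bbr\omega\otimes\nabla\psi(-y-s\omega)\,ds=c_\beta\frac{\omega}{|\omega|}\otimes\frac{y_\perp}{|y_\perp|^{1+\beta}},\qquad c_\beta>0,
\end{equation}
where $y_\perp$ is the component of $y$ orthogonal to $\omega$. Let
\[
\Omega=\{(y,\omega):\ |y|<2,\ |\omega|<2,\ |y\wedge\omega|>1/2,\ |\omega\cdot e_1|<|\omega|/2\}.
\]
On $\Omega$ we have $|y+s\omega|\ge c(1+|s|)$.

\begin{lemma}\label{L2.2}
For each trace-free matrix $\mathsf A$ there is an even function $0\le\chi_{\mathsf A}\in C_c^\infty(\Omega)$ with $\int\mathsf k\chi_{\mathsf A}=\mathsf A$, $\int\chi_{\mathsf A}=C|\mathsf A|$ and $\|\chi_{\mathsf A}\|_{C^k}\le C_k|\mathsf A|$.
\end{lemma}
\begin{proof}
Fix a nonzero $0\le\chi\in C_c^\infty(\Omega)$, even in $y$ and in $\omega$ separately, so that $\int\mathsf k\chi=0$. If a matrix $\mathsf B$ is orthogonal to $\mathsf k$ on an open set, then $\mathsf B^T$ has an open set of eigenvectors, so $\mathsf B$ is scalar. Hence $\mathsf B\mapsto\int(\mathsf B:\mathsf k)\mathsf k\chi$ is a bijection of the trace-free matrices. Take $\chi_{\mathsf A}=(C|\mathsf A|+\mathsf B:\mathsf k)\chi$, with $\mathsf B$ the preimage of $\mathsf A$.
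\end{proof}

\subsection{Notations}
Take a sequence with $\log\mathcal N_{i+1}=(\log\mathcal N_i)^2$ and $\mathcal N_1$ large. We name its terms, eight at a time,
\[
Q_n\ll W_n\ll R_n\ll s_n^{-1}\ll U_n\ll p_n^{-1}\ll\sigma_n^{-1}\ll K_n\ll Q_{n+1}\ll\cdots,\qquad n\ge1 .
\]
Constants $c,C$ and those in $O(\cdot)$ and $\asymp$ depend only on $d,\beta$. We fix a small $\eps=\eps(d,\beta)$ and then choose $\mathcal N_1$. The symbol $o(1)$ denotes a quantity which tends to zero as $\mathcal N_1\to\infty$, uniformly in all indices. Two rules settle all comparisons below.
\begin{itemize}
\item Any fixed power of a term of the sequence is negligible against any fixed positive power of a later term.
\item The logarithm of a parameter with index at most $n+5$ is bounded by a fixed power of $\log Q_n$.
\end{itemize}
We set $Q_0=0$, $\ell_1=1$, $t_1=0$ and
\begin{gather*}
\tau_n=K_{n+1}^{-2},\quad b_n=Q_{n+2}^{-1},\quad G_n=Q_{n+4},\quad H_n=W_{n+4},\quad M_n=\log H_n,\quad \ell_{n+1}=(G_nH_n)^{-1},\\
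t_{n+1}=t_n+M_n/Q_n,\qquad T=\lim t_n,\qquad \alpha_n=2Q_{n-1},\qquad\theta_n=(1+\alpha_n)^{-1}.
\end{gather*}
Then $T-t_n\le2M_n/Q_n$ and $T+2s_n-t_n=o(\theta_n)$.

Equation \eqref{A2} is invariant when positions and velocities are multiplied by $\ell$ and masses by $\ell^\beta$. Time, $a$ and $\Lambda$ do not change. When we discuss generation $n$ we use \emph{$n$-units}, in which the length $\ell_n$ and the mass $\ell_n^\beta$ equal one, and we drop the index $n$. The original units are called \emph{physical}. Generations with smaller index are \emph{outer}, and those with larger index are \emph{inner}. For a function on $[t_n,1]$ put $\|u\|=\sup|u|+\theta^{-1}\int|u|$. If $t'\in[t_n,T+2s]$, then
\begin{equation}\label{B7}
\Big|\int_{t'}^tu\Big|\le\|u\|\min\{|t-t'|,\theta\},\qquad \|u\|\le C|u(t')|+C\int|\dot u+\alpha u| .
\end{equation}

\section{Solutions with finitely many generations}\label{sec:3}

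Fix $L\ge2$. We construct a smooth even solution $f_1+\dots+f_L$ on $[0,1]$. Its parts are prescribed at different times, so we use a fixed point argument.

\subsection{The parts of a generation}
Each part is the image of a smooth measure on labels $(y,\omega)$. Generation $L$ contains only probes. Each generation $n<L$ contains an anchor, lenses and probes.\medskip

\noindent$\bullet$ \emph{The anchor.} Its label measure is $Q$ times a fixed even profile supported in $\{\min|y\pm e_1|\le\frac1{10},\ |\omega|\le1\}$. At time $t_n$ it has $(X,V)=(y,\omega)$. The profile is normalized so that its friction at the origin is then $2Q$.\medskip

\noindent$\bullet$ \emph{The lenses.} A lens with matrix $\mathsf A_j$ and focal time $t^j$ has label measure $b^\beta\chi_{\mathsf A_j}$, whose mass we call $m_j$. At time $t^j$ it has $(X,V)=(by,W\omega)$. Its \emph{window} is $[t^j-\tau,t^j+\tau]$. The trace-free matrices $\mathsf S_i=(d\,e_i\otimes e_i-I)/\sqrt{d-1}$ satisfy $\frac1d\sum_i\mathsf S_i^2=I$. Let $h=M^{-4}$ and $t^j=t_n+jh/Q$ for $1\le j\le M/h-1$. Let $\mathsf S(t)$ vanish before $t^1$, jump at the times $t^j$, and run cyclically through $Q\mathsf S_1,-Q\mathsf S_1,\dots,Q\mathsf S_d,-Q\mathsf S_d$. The matrix $\mathsf A_j$ is its jump at $t^j$. There is one last lens, with focal time $t_{n+1}-\tau$ and matrix $K_{n+1}\mathsf O$, where
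\[
\mathsf O=\begin{pmatrix}1-d/2&-1\\1&1-d/2\end{pmatrix}\oplus I_{d-2}.
\]
This matrix is trace-free and has no eigenvalue in $(-\infty,0]$. Hence
\begin{equation}\label{C1}
|(I+r\mathsf O)x|\asymp(1+r)|x|,\qquad r\ge0 .
\end{equation}

\noindent$\bullet$ \emph{The probes.} Let $J=2\lceil Q\rceil$ and $m=U^2p^\beta$. Put $\nu_j=e_1$ for odd $j$, $\nu_j=e_2$ for even $j$, and $e_*=e_1-e_2$. There are probes $j=0,\dots,J$, together with their mirror images under $z\mapsto -z$. Each label measure is $m$ times a fixed even probability density on the unit ball. The center of mass of probe $j$ is $c_j(t)$. At time $t_n$ the probe has $(X,V)=(c_j+\sigma y,\dot c_j+\sigma\omega)$. Probe $0$ is the \emph{target}, with $c_0(t_n)=Re_*$ and $\dot c_0(t_n)=0$. The others are \emph{projectiles}, with $\dot c_j(t_n)=U\nu_j$. Their positions $c_j(t_n)$ are unknowns. They will be chosen so that projectile $j$ passes the target at distance $p$ at the time $T^j=T+s+j/U$.\medskip

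Anchors and probes are called \emph{bodies}. A body has a size $\varsigma$ and an internal friction rate $\Gamma$. For the anchor $(\varsigma,\Gamma)=(1,Q)$, and for a probe $(\varsigma,\Gamma)=(\sigma,m\sigma^{-\beta})$.

\subsection{Admissible configurations}
Generation $n$ is \emph{dormant} on $[0,t_{n-1}]$, \emph{compressed} on $[t_{n-1},t_n]$ and \emph{active} on $[t_n,1]$. Generation $1$ is always active. A \emph{configuration} consists of the following objects. For each generation in each of the first two phases, and for each lens in the active phase, there is a weakly continuous curve of even nonnegative measures with the correct mass. For each body in the active phase, there are continuous maps $(X,V)$ of time and labels with $\dot X=V$, with the above initial values and symmetry. No matching between the phases is required.

For $n\ge2$ let $\cB_n$ be the physical ball $\{|z|\le G_{n-1}^{-1/2}\}$. A configuration is \emph{admissible} if the following conditions hold for all $n$, with a large constant $C_0=C_0(d,\beta)$.
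\begin{enumerate}[({A}1)]
\item While dormant, $f_n$ is supported in $\cB_n$ and its physical spatial density is at most $H_{n-1}^{-\beta/2}$.
\item While compressed, put $u=t_n-t$, $E=e^{Q_{n-1}u}$ and $\lambda=(1+Ku)E$. Then $f_n$ is supported in $\{|x|\le U^2\lambda,\ |v|\le U^2KE\}$ and its spatial density is at most $\sigma^{-d-1}\lambda^{-d}$.
\item Put $r_j=b+W\min\{|t-t^j|,\theta\}$. While active, lens $j$ has spatial density at most $C_0m_jr_j^{-d}$ and is supported in $\{r_j/C_0\le|x|\le C_0r_j,\ |x\pm e_1|\ge\frac14,\ |v|\le C_0W\}$. Its field $F_j$ satisfies
\[
\Big|\int_{t^j-\tau}^{t^j+\tau}\nabla_xF_j(t,0,0)\,dt-\mathsf A_j\Big|\le|\mathsf A_j|/W .
\]
\item Each body satisfies $\sup_t\Lip V+\Gamma\int_{t_n}^1\Lip V\,dt\le\Gamma^{1/2}\varsigma$, where $\Lip$ refers to the labels.
\item For $1\le i,j\le J$,
\begin{gather*}
\|\dot c_0\|\le\eps R/\theta,\qquad\|\dot c_j-U\nu_je^{-\alpha(t-t_n)}\|\le\eps U,\qquad\|\dot c_i-\dot c_j\|\le\eps|i-j|/\theta\ \text{ if }\nu_i=\nu_j,\\
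|c_j(T^j)-c_0(T^j)-p\nu_{j-1}|\le\eps p .
\end{gather*}
\end{enumerate}
The left side of the last inequality is the \emph{aiming error}. Admissible configurations form a convex set, closed under uniform convergence in time. It is not empty. One can take uniform distributions on balls in the first two phases, let lenses and centers move by $\dot V=-\alpha V$, and let the internal velocities of each body decay like $e^{-\Gamma(t-t_n)}$.

By (A4), a body keeps its shape up to a relative Lipschitz error $\Gamma^{-1/2}$. So its spatial density is at most $C\varsigma^{-d}$ times its mass.

\begin{lemma}\label{L3.1}
An admissible configuration has the following properties.
\begin{enumerate}[(i)]
\item Generation $n\ge2$ stays in $\cB_n$. For $t\ge t_n$, the outer generations produce on $\cB_n$ the bounds
\[
|\hat a-\alpha|\le C\alpha^{1/2},\qquad\Lambda\le C\alpha^{3/2},\qquad\int_{t_n}^1\sup_{\cB_n}\Lambda\,dt\le C\alpha^{1/2}=o(1)/\theta .
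\]
\item The inner generations produce $a+\Lambda\le H_n^{-\beta/3}$. This holds on $\cB_n$ if $t\le t_n$, and on $\{|x|\ge cb,\ |v|\le CU\}$ if $t\ge t_n$.
\item The active anchor and lenses produce $a\le CQ|x|^{-\beta}$ and $\Lambda\le CQ(W+|v|)|x|^{-1-\beta}$. For $|v|\le CU$, the lenses produce $a+\Lambda\le b^{\beta/2}$ where $|x|\ge c$. The lenses which are outside their windows satisfy this bound for all $x$.
\item Put $q_j=U\min\{|t-T^j|,\theta\}$. Then $|c_0-Re_*|\le\eps R$, $|c_j|\asymp R+q_j$ and $|c_j-c_0|\asymp p+q_j$. All other pairs of probes stay at distance at least $c$. Probes produce $a+\Lambda\le p^{\beta/2}$ at distance at least $c$, for $|v|\le CU$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (iii) follows from \eqref{B4} and $\sum m_j\le CK_{n+1}b^\beta$.

For (iv), let $\bar q_j=U\int_{T^j}^te^{-\alpha(t'-t_n)}dt'$, so that $|\bar q_j|\asymp q_j$. By (A5) and \eqref{B7},
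\begin{equation}\label{C2}
c_j-c_0=p\nu_{j-1}+\bar q_j\nu_j+O(\eps)(p+q_j).
\end{equation}
This gives the bounds on $|c_j|$ and $|c_j-c_0|$. If $\nu_i\ne\nu_j$, it gives $|c_i-c_j|\ge c(q_i+q_j)\ge c$. If $\nu_i=\nu_j$, then $|c_i-c_j|\ge|i-j|/2$ at time $T^j$, and it varies by at most $\eps|i-j|$. For mirror images use $c_i+c_j=2Re_*+\bar q_j(\nu_i+\nu_j)+O(\eps)(R+q_j)$, its analogue for $c_0+c_j$, and the fact that $e_*$ is not parallel to $e_1$, $e_2$ or $e_1+e_2$. The last claim holds since $JmU=o(p^{\beta/2})$.

For (i), let $k<n$. In $k$-units, $\cB_n$ has radius at most $G_{n-1}^{-1/3}$. By (A4), the anchor of generation $k$ produces there $\hat a=2Q_k+O(Q_k^{1/2})$, $\Lambda\le CQ_k^{3/2}$ and $\int\sup\Lambda\le CQ_k^{1/2}$. The windows of generation $k$ are over, so its lenses and probes contribute at most $1$. Now sum over $k$.

For (ii), use (A1) if $t\le t_n$. If $t\ge t_n$, the inner generations have physical mass at most $H_n^{-\beta}$ and lie at physical distance at least $1/G_n$.
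\end{proof}

We now define a map $\mathcal T$. Given an admissible \emph{old} configuration, the \emph{new} one is obtained as follows.
\begin{itemize}
\item Each lens is transported from its focal time, over $[t_n,1]$, by the old field.
\item For a body with old maps $(X^o,V^o)$, let $F_{\rm ext}$ be the old field of everything else. The new velocity has the prescribed initial value and solves the linear equation
\begin{equation}\label{C3}
\dot V+\alpha V=\int\psi(X^o-X^{o\prime})(V'-V)\,dm'+g,\qquad g=F_{\rm ext}(X^o,V^o)+\alpha V^o ,
\end{equation}
where the integral is over the labels of the body. Then $X$ is found by integration. For projectiles, $c_j(t_n)$ is chosen so that the aiming error vanishes.
\item The resulting state of generation $n$ at $t_n$ is transported back to time $0$ by the old field.
\end{itemize}
A fixed point of $\mathcal T$ is a solution of \eqref{A2}.

\subsection{The active phase}
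In the rest of this section, $\delta$ denotes the difference between two labels $z,z'$.

\begin{lemma}\label{L3.2}
The new configuration satisfies (A3)--(A5) with strict inequalities.
\end{lemma}
\begin{proof}
$\bullet$ (Lenses) Write $r=r_j$, $\phi=\int_{t^j}^te^{-\alpha(t'-t^j)}dt'$ and $u=\delta V-W\dot\phi\,\delta\omega$. Work on the largest interval around $t^j$ on which $\|u\|\le\eps W|z-z'|$ for all pairs. There
\begin{equation}\label{C4}
|\delta X-b\,\delta y-W\phi\,\delta\omega|\le\eps r|z-z'|,\qquad b+W|\phi|\asymp r .
\end{equation}
The choice $z'=-z$ gives the support condition. For the density bound, fix $y$ and change variables in $\omega$ if $W|\phi|\ge b$, and do the opposite otherwise. The resulting constants do not depend on $C_0$. By \eqref{B3} and Lemma \ref{L3.1},
\[
\int|\dot u+\alpha u|\,dt\le CW|z-z'|\Big(\alpha^{1/2}\theta+Q\int r^{-\beta}dt+p^{\beta/2}\Big)=o(W)|z-z'|,
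\]
because $\int r^{-\beta}dt\le C(W\theta)^{-\beta}$. By \eqref{B7}, the interval is all of $[t_n,1]$.

Within the window, the same bounds give $V=W\omega+O(\eps'W)$ and $X=by+W\omega(t-t^j)+O(\eps'r)$, with $\eps'=Q^2\tau^{1-\beta}$. Now $\nabla_xF_j(t,0,0)=\int V\otimes\nabla\psi(-X)\,dm$. By Lemma \ref{L2.2}, its integral over the window is $\mathsf A_j+O(\eps'+(b/\tau)^\beta)|\mathsf A_j|$. This proves (A3).\medskip

\noindent$\bullet$ (Shape of a body) By Lemma \ref{L3.1}, the external field satisfies $\alpha+a+\Lambda\le\Gamma^{1/4}$ on the body. Indeed, the left side is at most $C(1+\alpha^{3/2})$ on the anchor and at most $p^{-2}$ on a probe. So \eqref{B3} and (A4) give $\int\Lip g\,dt\le C\Gamma^{1/4}\varsigma$. The kernel in \eqref{C3} is at least $c\varsigma^{-\beta}$. The maximum principle therefore gives the first inequality below, and \eqref{B3}, \eqref{B4} give the second:
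\[
\frac d{dt}\osc V\le-c\Gamma\osc V+C\Lip g,\qquad\frac d{dt}\Lip V\le-c\Gamma\Lip V+C\Gamma\osc V+\Lip g .
\]
Here $\osc$ is the diameter of the range. Hence $\sup\Lip V+\Gamma\int\Lip V\le C\Gamma^{1/4}\varsigma$, which proves (A4).\medskip

\noindent$\bullet$ (Centers) By antisymmetry, $\ddot c_j+\alpha\dot c_j$ is the mean of $g$. The force of the other probes has time integral at most $CJmU$, by Lemma \ref{L3.1}(iv). Let $F_*$ be the old field without the probes of generation $n$. Then
\[
\int|\ddot c_j+\alpha\dot c_j-F_*(c_j^o,\dot c_j^o)-\alpha\dot c_j^o|\,dt\le p^{\beta/2}.
\]
Along the old probes and their centers, Lemma \ref{L3.1} shows that $F_*$ has
\begin{equation}\label{C5}
|\hat a-\alpha|=o(1)/\theta,\qquad\int\Lambda\,dt=o(1)/\theta .
\end{equation}
Here we used $QU\int(R+q_j)^{-1-\beta}dt=o(1)$. Apply \eqref{B3} to the pairs $(c_0^o,-c_0^o)$, $(c_j^o,-c_j^o)$ and $(c_i^o,c_j^o)$ with $\nu_i=\nu_j$. For these pairs, $\sup|\delta c^o|+\int|\delta\dot c^o|$ is at most $CR$, $CU\theta$ and $C|i-j|$ respectively. Thus \eqref{B7} gives (A5) with $o(1)$ in place of $\eps$.
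\end{proof}

\subsection{The compression}
Let $n\ge2$, $Q'=Q_{n-1}$, $M'=M_{n-1}$, $h'=(M')^{-4}$ and $\tau'=\tau_{n-1}=K^{-2}$. On $[t_{n-1},t_n]$ consider
\begin{equation}\label{C6}
\dot x=v,\qquad\dot v=-a(t)v+\mathsf E(t)x ,
\end{equation}
where $a$ and $\mathsf E$ are the averages of the friction and of $\nabla_xF$ of the outer generations over a moving segment in $\cB_n$. Recall $u,E,\lambda$ from (A2).

\begin{lemma}\label{L3.3}
The solution of \eqref{C6} with data $(x_0,v_0)$ at $t_n$ satisfies, with $D=|x_0|+K^{-1/2}|v_0|$,
\begin{equation}\label{C7}
x=E(I+Ku\mathsf O)x_0+o(\lambda)D,\qquad|v|\le CM'KED .
\end{equation}
The solution with data $(0,v_0)$ at $t'$ satisfies, for $t\le t'$,
\begin{equation}\label{C8}
|x|\le Cu\,e^{Q'(t'-t)}|v_0|,\qquad|v|\le CM'e^{Q'(t'-t)}|v_0| .
\end{equation}
\end{lemma}
\begin{proof}
The outer generations are at physical distance at least $c\,\ell_{n-1}b_{n-1}$ from the origin. So $\mathsf E$ differs from their $\nabla_xF(t,0,0)$ by at most $G_{n-1}^{-1/3}$. Lens $j$ of generation $n-1$ contributes at most $C|\mathsf A_j|$ to $\sup a$ and to $\int|\mathsf E|$, and these lenses together contribute at most $b_{n-1}^{\beta/2}$ to $\int a$. As in Lemma \ref{L3.1}(i), we get $\int|a-2Q'|\le CM'(Q')^{-1/2}$. On $[t_{n-1},t_n-2\tau']$ the primitive $\tilde{\mathsf S}=\int_{t_{n-1}}^t\mathsf E$ is $O(Q')$. By (A3), it equals the step function $\mathsf S$ of generation $n-1$ up to $O((Q')^{1/2})$ outside the windows.

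On this interval use the time $Q't$ and the unknown $Y=(x,(v-\tilde{\mathsf S}x)/Q')$. With $\mathsf s=\tilde{\mathsf S}/Q'$ and $\mathsf a=a/Q'$, we have $Y'=\mathsf BY$, where
\[
\mathsf B=\begin{pmatrix}\mathsf s&I\\-\mathsf a\mathsf s-\mathsf s^2&-\mathsf aI-\mathsf s\end{pmatrix}.
\qquad\text{Put}\qquad
\bar{\mathsf B}=\begin{pmatrix}0&I\\-I&-2I\end{pmatrix}.
\]
Over one cycle, $\mathsf S/Q'$ has mean $0$ and its square has mean $I$. Hence $\mathsf B$ is bounded and the primitive $\mathsf D$ of $\mathsf B-\bar{\mathsf B}$ is $O(h')$. So $(I-\mathsf D)Y$ solves a linear system with matrix $\bar{\mathsf B}+O(h')$. Since $e^{-r\bar{\mathsf B}}=e^r(I-r(\bar{\mathsf B}+I))$, Gronwall's inequality shows that the backward propagator over a time $r\le M'$ is $e^{-r\bar{\mathsf B}}+O(h'(M')^3e^r)$. We use this for $r\ge(M')^{-1/2}$, and a first order expansion for smaller $r$. For data $(x_1,v_1)$ at $t'\le t_n-2\tau'$ and $r=Q'(t'-t)\ge0$, we obtain
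\begin{equation}\label{C9}
x=e^r\big[x_1-(t'-t)(v_1+o(1)|v_1|)+O(r)|x_1|\big],\qquad|v|\le CM'e^r(Q'|x_1|+|v_1|).
\end{equation}

In the last window, $\int|\mathsf E|\le CK$, $\int a=o(1)$ and $K\tau'=o(1)$. By (A3), the data $(x_0,v_0)$ at $t_n$ lead to $x_1=x_0+o(D)$ and $v_1=-K\mathsf Ox_0+o(K)D$ at $t_n-2\tau'$. Data $(0,v_0)$ in this window lead to $|x|\le C(t'-t)|v_0|$ and $|v|\le C|v_0|$ in it. Combining these facts with \eqref{C9} and $Q'=o(K)$ proves the lemma.
\end{proof}

\begin{lemma}\label{L3.4}
The new configuration satisfies (A1) and (A2). During compression, the difference of any two new characteristics of generation $n$ satisfies \eqref{C7}. In the dormant phase it changes by a factor of at most $G_{n-1}^{1/10}$.
\end{lemma}
\begin{proof}
Let $P$ denote a fixed power of $\sigma^{-1}$. By (A2) and \eqref{B4}, the old generation $n$ produces
\begin{equation}\label{C10}
a\le P\lambda^{-\beta},\qquad\Lambda\le PKE\lambda^{-1-\beta}\qquad\text{for }|v|\le U^2KE .
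\end{equation}
Go backward from $t_n$ as long as $|\delta X|\le C\lambda D$ and $|\delta V|\le CM'KED$ for all pairs, with a large $C$. Since $D\le CU$, the choice $z'=-z$ gives the support condition in (A2), and the characteristics stay in $\cB_n$. The difference solves \eqref{C6} with a source bounded by $PKE\lambda^{-\beta}D$, by \eqref{C10} and Lemma \ref{L3.1}(ii). We have $\int\lambda^{-\beta}du\le CK^{-\beta}$. By \eqref{C8}, the source changes $\delta X$ by at most $PK^{-\beta}\lambda D$ and $\delta V$ by at most $PK^{-\beta}KED$. As $PK^{-\beta}=o(1)$, \eqref{C7} holds on the whole interval.

For the density, fix $\omega$ in a body and $y$ in a lens. At $t_n$ we have $|\delta X|=\varsigma|\delta y|$ and $\delta V=0$ in the first case. In the second case \eqref{C4} gives $|\delta X|\ge|\delta\omega|$, and $|\delta V|\le CW|\delta X|$. In both cases \eqref{C7} and \eqref{C1} give $|\delta X(t)|\ge c\lambda|\delta X(t_n)|$. So the spatial density is at most $CQ\sigma^{-d}\lambda^{-d}$, and (A2) holds.

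Next let $k\le n-2$ and
\begin{equation}\label{C11}
\varpi_k(t)=Q_k+\big(K_{k+1}^{-1}+|t-t_{k+1}|\big)^{-1}+\sum_j\big(b_k+|t-t^j|\big)^{-1},
\end{equation}
where the sum is over the lenses of generation $k$. By Lemma \ref{L3.1}, (A1), (A3), (A4) and \eqref{C10}, the total field has $a\le C\varpi_k$ and $\Lambda\le C\varpi_k^2$ on $[t_k,t_{k+1}]\times\cB_n$. The integral of $\varpi_k$ over this interval is at most $CM_k^6$. By \eqref{B5}, differences change on $[0,t_{n-1}]$ by a factor of at most $\exp(CM_{n-2}^6)$. This is less than $G_{n-1}^{1/10}$, because $\log G_{n-1}=M_{n-2}^{128}$. At $t_{n-1}$ we have $E=H_{n-1}$, so the physical radius of the support is at most $CU^2K/G_{n-1}$. Thus the support stays in $\cB_n$.

Finally, write $G=G_{n-1}$ and $H=H_{n-1}$. The physical phase space density at $t_n$ is at most $\ell_n^{\beta-2d}G$. By \eqref{B1} it decreases backward in time, and during compression it is multiplied by at most $Ce^{-2dM'}=CH^{-2d}$. So in the dormant phase it is at most $C\ell_n^\beta G^{2d+1}=o(H^{-\beta/2})$. This proves (A1).
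\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{T3.1}
For each $L\ge2$ there is a smooth solution $f_1+\dots+f_L$ of \eqref{A2} on $[0,1]$ which is admissible and has no aiming errors. For all $k$ and $2\le n\le L$, in physical units,
\begin{equation}\label{C12}
\|f_n(t)\|_{C^k}\le\ell_n^\beta\,G_{n-1}^{C_k},\qquad0\le t\le t_{n-1},
\end{equation}
where $C_k$ does not depend on $n$ or $L$. The right side is summable in $n$.
\end{theorem}
\begin{proof}
By Lemmas \ref{L3.2} and \ref{L3.4}, $\mathcal T$ maps the admissible set into itself. For fixed $L$, all supports and spatial densities are uniformly bounded. So the fields are uniformly Lipschitz on bounded sets and depend continuously on the configuration. The kernel in \eqref{C3} also depends continuously on it, in $L^1(dm')$ uniformly in the other label. Hence $\mathcal T$ is continuous. Its image is uniformly Lipschitz in time and labels, and so is precompact. Schauder's theorem gives a fixed point. It is a solution with bounded density whose parts are smooth at the times at which they are prescribed, so it is smooth. The bound \eqref{C12} is proved in Appendix \ref{app:A}. Summability holds because $\ell_n\le1/H_{n-1}$ and $\log H_{n-1}=(\log G_{n-1})^2$.
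\end{proof}

\section{Amplification of a perturbation}\label{sec:4}

Let $Z$ denote the characteristics of the solution in Theorem \ref{T3.1}. At time $t_L$, translate the target of generation $L$ by $\eta e_2$ in $L$-units, and its mirror image by $-\eta e_2$. Let $\tilde Z$ be the characteristics of the resulting solution, and put $\tilde Z=Z$ before $t_L$. We call $\eta\ge0$ \emph{admissible} if this solution is smooth on $[t_L,1]$ and $\tilde Z$ satisfies (A3)--(A5). In this section $\eta>0$ is admissible and $t\ge t_L$. Thus all lens windows are over, and Lemma \ref{L3.1} applies to both solutions.

From now on $\delta Z=\tilde Z-Z$, $\xi_j=\delta c_j$ and $\bar\Lambda=\Lambda+\tilde\Lambda$. For a group of labels, $\Delta(t)$ is the supremum of $|\delta X|+|\delta V|$ over the group and over $[t_L,t]$. We write $\Delta_n$ for generation $n$, and $\Delta_\an,\Delta_\len,\Delta_\pr$ for its anchor, lenses and probes. Put
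\[
I_j=\Big[T^j-\frac1{2U},T^j+\frac1{2U}\Big],\quad[T_n^-,T_n^+]=\bigcup_{j=1}^JI_j,\quad\zeta_j=(\xi_0-\xi_j)(T^j),\quad\cE_n=\max_j\frac{|\zeta_j|}p .
\]
The aiming errors of $\tilde Z$ are the numbers $|\zeta_j|$. Note that $T_n^+\le T+2s_n<T_{n-1}^-$.

By \eqref{B2}, a group of labels contributes to $\delta\dot V$ the amount
\[
-\hat a\,\delta V+O(\bar\Lambda|\delta X|)+\text{forcing},\qquad|\text{forcing}|\le(a+\bar\Lambda)\Delta ,
\]
where $\hat a,a,\bar\Lambda,\Delta$ belong to that group. For an inner generation $i$ we take instead $F[\tilde f_i](Z)-F[f_i](Z)$ as the forcing; by \eqref{B3} the other terms have the same form. Let $\Phi_n(t)$ be the supremum, up to time $t$, of the forcing on generation $n$ by the other generations.

\subsection{Estimates within one generation}
Let $\Phi_\an$ be the supremum of the forcing on the anchor by the other generations. Let $\Phi_\pr$ be the supremum of the forcing on the probes by everything except these probes.

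\begin{lemma}\label{L4.1}
In $n$-units the following hold.
\begin{enumerate}[(i)]
\item $\Delta_\len\le W^C(\Delta_\an+\Delta_\pr+\Phi_n)$.
\item $\Delta_\an\le C\int_{t_L}^t(\Phi_\an+b^{\beta/2}\Delta_\len+JmUR^{-\beta}\Delta_\pr)$. The forcing by the anchor is at most $\Delta_\an$ on the target, and at most $CQU(R+q_j)^{-1-\beta}\Delta_\an$ on projectile $j$.
\item On each probe, $\osc\delta X+\osc\delta V\le p^4(\Delta_\pr+\Phi_\pr)$.
\item Apart from the interaction of the target with projectile $j$ during $I_j$,
\[
\ddot\xi_i=-\hat a\dot\xi_i+O(\bar\Lambda|\xi_i|)+g_i+O(p^{\beta/3})(\Delta_\pr+\Phi_\pr).
\]
Here $g_i$ is the mean on probe $i$ of the forcing counted in $\Phi_\pr$, and $\alpha/2\le\hat a\le2/\theta$, $\int\bar\Lambda=o(1)/\theta$.
\item $\Delta_n(t)\le U^C(\Sigma_n(t)+\Phi_n(t))$, where $\Sigma_n(t)=\Delta_\pr(\min\{t,T_n^+\})$. If $n<L$ and $t\le T_n^-$, the term $\Sigma_n$ can be omitted.
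\end{enumerate}
\end{lemma}
\begin{proof}
We use a simple fact. Suppose that $\dot x=v$ and $|\dot v+\hat av|\le\bar\Lambda|x|+\gamma$ on an interval $I$, with $\hat a\ge\alpha/2$. Let $\theta_I=\min\{|I|,\theta\}$ and assume $\theta_I\int_I\bar\Lambda=o(1)$. Then Duhamel's formula gives
\begin{equation}\label{D1}
\sup|x|\le C|x_0|+C\theta_I\Big(|v_0|+\int\gamma\Big),\qquad\sup|v|\le|v_0|+\sup|x|\int\bar\Lambda+\int\gamma .
\end{equation}
On lens $j$, the anchor produces $\bar\Lambda\le CQW(1+r_j)^{-1-\beta}$. Its time integral is at most $CQ$, and it is $o(1)$ after $t^j+W^{-1/2}$. Apply \eqref{D1} before and after this time. The forcing $Cb^{\beta/2}\Delta_\len$ by the lenses is absorbed, and (i) follows.

On a body, let $\gamma(t)$ bound the difference of the external accelerations. By \eqref{B2} and the maximum principle,
\[
\frac d{dt}\osc\delta V\le-c\Gamma\osc\delta V+2\bar\Lambda_{\rm self}\osc\delta X+2\gamma .
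\]
By (A4), $\int\bar\Lambda_{\rm self}\le C\Gamma^{1/2}$. Both oscillations vanish at $t_L$. Hence
\[
\sup\osc\delta X\le\int\osc\delta V\le\frac C\Gamma\int\gamma,\qquad\sup\osc\delta V\le C\min\Big\{\int\gamma,\ \Gamma^{-1/2}\sup\gamma\Big\}.
\]
On a probe $\gamma\le Cp^{-2}\Delta_\pr+\Phi_\pr$, which gives (iii). On the anchor $\delta Z$ is odd, so it is bounded by its oscillation. There $\gamma$ is at most $C\Gamma^{1/4}(\osc\delta X+\osc\delta V)$ plus the forcing, and the first term is absorbed in $\int\gamma$. With Lemma \ref{L3.1} this gives (ii).

Item (iv) follows by averaging over a probe, since the internal forces cancel. We use (iii), \eqref{C5} and Lemma \ref{L3.1}(iv). For (v), apply \eqref{D1} to (iv) on $[t_L,T_n^-]$ or on $[T_n^+,1]$, and insert (i)--(iii). Each term which returns to $\Delta_\pr$ carries a positive power of $p$ or $b$, and is absorbed.
\end{proof}

\subsection{Estimates between generations}
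Let $\mathsf N_i=\int w\otimes y\,f_i$ and $\mathsf I_i=\int y\otimes y\,f_i$. Since $f_i$ is even, far from its support
\begin{equation}\label{D2}
F[f_i](x,v)=-\|f_i\|_{L^1}\psi(x)v-\mathsf N_i\nabla\psi(x)-\tfrac12(\nabla^2\psi(x):\mathsf I_i)v+\text{terms of order four in }(y,w).
\end{equation}
The first term is the same for both solutions. Hence, in physical units and with $\Pi_k$ a fixed power of $K_{k+1}$,
\begin{equation}\label{D3}
\Delta_k\le\Pi_k(\Sigma_k+\Phi_k),\qquad\Phi_k\le\Pi_k\sum_{i<k}\Delta_i+\sum_{i>k}\Pi_i(\ell_i/\ell_k)^{1+\beta}\Delta_i .
\end{equation}

\begin{lemma}\label{L4.2}
Work in physical units. Let $t\le T_n^+$, $\varrho=\ell_{n+1}/\ell_n$ and $Y=\Sigma_n(t)+\varrho^{1+\beta}\Sigma_{n+1}(1)$, with $\Sigma_{L+1}=0$. Suppose that $\Sigma_k(1)\le\Sigma_{n+1}(1)$ for $k>n$. Then $\Phi_{n+1}\le K_{n+2}^CY$, and the forcing on generation $n$ by the generations other than $n$ and $n+1$ is at most $b_nY$.
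\end{lemma}
\begin{proof}
For $k<n$ we can omit $\Sigma_k$ in \eqref{D3}. Put $w_{n+1}=\varrho^{1+\beta}\Pi_{n+1}^3$, and $w_k=(\ell_k/\ell_n)^{1/2}$ for $k\ne n+1$. We have $\ell_k/\ell_{k-1}\le1/W_{k+3}$, and $\ell_k$ is smaller than any fixed power of $\ell_{k-1}$. Therefore \eqref{D3} gives $w_k\Pi_k\Phi_k\le o(1)\max_iw_i\Delta_i$ for each $k$. It follows that
\[
\max_kw_k\Delta_k\le2\max_{k\ge n}w_k\Pi_k\Sigma_k\le K_{n+2}^CY .
\]
Insert this in the second inequality of \eqref{D3}, for $k=n+1$ and for $k=n$. In the latter case, the terms with $i\neq n+1$ gain a total factor of at most $CW_{n+3}^{-1/2}$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{T4.1}
If $\eta$ is admissible, then $\eta\le e^{-Q_L}\cE_L$ and $\cE_{n+1}\le\frac12\cE_n$ for $1\le n<L$.
\end{theorem}
\begin{proof}
Let $\gamma_n=\Delta_\pr(T_n^+)$ in $n$-units. We prove the following statements by descending induction on $n$.
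\begin{enumerate}[(a)]
\item $\dot\xi_J(T_n^+)=\kappa(e_2+O(\eps))$ for some $\kappa\in\bbr$, and $|\kappa|\asymp\gamma_n\asymp U^2p\,\cE_n$.
\item For $t\le T_n^+$ we have $|\xi_j|\le C\gamma_n/U$ for all $j$, and $|\dot\xi_j|\le C\gamma_n/U$ for $0<j<J$.
\item $\gamma_n\ge K_{n+1}\gamma_{n+1}$ if $n<L$.
\end{enumerate}
Suppose that they hold for all indices larger than $n$.\medskip

\noindent$\bullet$ (Step 1: the far field of generation $n+1$) Let $n<L$ and $t\le T_n^+$. In this paragraph the units and the unindexed parameters are those of generation $n+1$. We write $\gamma=\gamma_{n+1}$, and we leave out errors of size $U^C\Phi_{n+1}$ until the end. The time $2s_n$ is $o(\theta)$. So Lemma \ref{L4.1} and \eqref{D1} show that, after $T_{n+1}^+$,
\[
\dot\xi_J=\kappa(e_2+O(\eps)),\qquad\xi_J=\kappa\big((t-T)e_2+O(\eps s_n)\big).
\]
They also give $\Delta_\pr\le C\gamma$, and $|\xi_j|+|\dot\xi_j|\le Q\gamma/U$ for $0<j<J$. By (A5), in both solutions
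\[
\dot c_J=U(e_2+O(\eps)),\qquad c_J=U\big((t-T)e_2+O(\eps s_n)\big).
\]
Thus projectile $J$ and its mirror image contribute $4mU\kappa[(t-T)_+e_2\otimes e_2+O(\eps s_n)]$ to $\delta\mathsf N_{n+1}$. This is also true before $T_{n+1}^+$, by (b) and because $|t-T|=o(s_n)$ there. They contribute $O(mU\gamma s_n^2)$ to $\delta\mathsf I_{n+1}$. To either moment, the other probes contribute at most $mR^2\gamma$, the anchor at most $Q^CmUR^{-\beta}\gamma$, and the lenses at most $b^{\beta/3}\gamma$. All three are $o(mU\gamma s_n^2)$. So
\begin{align*}
\delta\mathsf N_{n+1}&=4mU\kappa\big[(t-T)_+e_2\otimes e_2+O(\eps s_n)\big]+O(U^C\Phi_{n+1}),\\
\delta\mathsf I_{n+1}&=O(mU\gamma s_n^2+U^C\Phi_{n+1}).
\end{align*}
Put $\Xi=4\varrho^{2+\beta}mU\kappa$. Then $|\Xi|\ge\varrho^{2+\beta}\gamma_{n+1}/K_{n+1}$. For $n=L$ put $\Xi=0$.

We return to $n$-units. Lemma \ref{L4.2} applies by (c). Together with \eqref{D2}, it shows that for $t\le T_n^+$ the forcing by the other generations, at a point $(x,v)$ of generation $n$, equals
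\begin{equation}\label{D4}
-\Xi\,(t-T)_+\,\partial_2\psi(x)\,e_2+O(|\Xi|)\Big(\frac{\eps s}{|x|^{1+\beta}}+\frac{s^2|v|}{|x|^{2+\beta}}\Big)+O(b^{1/2})(\Delta_\pr+|\Xi|).
\end{equation}
On the lenses this is at most $K_{n+1}^C|\Xi|+\Delta_\pr$. If $n<L$, then $T_n^+-t_L\le2s$. So Lemma \ref{L4.1}(i), (ii) give, in all cases,
\begin{equation}\label{D5}
b^{\beta/2}\Delta_\len\le b^{\beta/3}(|\Xi|+\Delta_\pr),\qquad\Delta_\an\le Cs^2|\Xi|+p^{\beta/2}\Delta_\pr .
\end{equation}

\noindent$\bullet$ (Step 2: reception) Let $n<L$ and $t\le T_n^-$. By Lemma \ref{L4.1}(iii), (iv), \eqref{D4} and \eqref{D5}, we have $\Delta_\pr+\Phi_\pr\le U^C|\Xi|$. So the error term in Lemma \ref{L4.1}(iv) is at most $p^{\beta/4}|\Xi|$. On the target $x=Re_*+O(\eps R)$ and $|v|\le R/\theta$. Since $s$ is smaller than any fixed negative power of $R$,
\[
g_0=-\Xi R^{-1-\beta}\big[(t-T)_+\partial_2\psi(e_*)e_2+O(\eps s)\big].
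\]
We integrate twice. As $\partial_2\psi(e_*)\ne0$ and $s=o(\theta)$, we find
\[
\xi_0(T_n^-)=y_0(e_2+O(\eps)),\qquad|y_0|\asymp|\Xi|s^3R^{-1-\beta}.
\]
On a projectile, $|g_j|\le CQU(R+q_j)^{-1-\beta}|\Xi|$ and $q_j\ge U(T_n^--t)$. Hence $|\xi_j|\le CQU^{-\beta}|\Xi|=o(|y_0|)$. All probes have $|\dot\xi_j|\le CQ|\Xi|$.

For $n=L$ put $y_0=\eta$. Since $T_L^--t_L=o(\theta)$, Lemma \ref{L4.1}(iv) gives $\xi_0=\eta(e_2+o(1))$. In both cases we have shown, for $t\le T_n^-$ and $j\ge1$,
\begin{equation}\label{D6}
|\xi_0|\le C|y_0|,\qquad\xi_j=o(|y_0|),\qquad Q|\Xi|+|\dot\xi_0|+|\dot\xi_j|\le U^{1/2}|y_0|,
\end{equation}
and $\xi_0(T_n^-)=y_0(e_2+O(\eps))$.\medskip

\noindent$\bullet$ (Step 3: amplification) During $I_j$, the terms in Lemma \ref{L4.1}(iv) change each $\dot\xi_i$ by at most
\begin{equation}\label{D7}
Q\sup_{I_j}\big(|\xi_i|+|\dot\xi_i|/U\big)+CQ|\Xi|+p^{\beta/4}\Delta_\pr .
\end{equation}
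By Lemma \ref{L4.1}(iii), the interaction of the target with projectile $j$ adds $\mathsf M(t)(\xi_0-\xi_j)$ to $\ddot\xi_0$ and its negative to $\ddot\xi_j$, up to errors which can be included in \eqref{D7}. Here $\mathsf M$ is an average of $m(V'-V)\otimes\nabla\psi(X-X')$ over the two probes and over the segment joining the two solutions. Both solutions satisfy \eqref{C2}. So \eqref{B6} and $mp^{-\beta}=U^2$ give
\[
\int_{I_j}\mathsf M=c_\beta U^2\big(\nu_j\otimes\nu_{j-1}+O(\eps)\big),\qquad\int_{I_j}|\mathsf M|\le CU^2,\qquad\int_{I_j\cap\{|t-T^j|>\sqrt p\}}|\mathsf M|\le p^{\beta/3}.
\]
On $|t-T^j|\le\sqrt p$ the vector $\xi_0-\xi_j$ varies by at most $C\sqrt p\,\Delta_\pr$. Thus, with errors as in \eqref{D7}, the encounter gives $\dot\xi_0$ and $-\dot\xi_j$ the impulse
\[
\kappa_j=c_\beta U^2\big[(\nu_{j-1}\cdot\zeta_j)\nu_j+O(\eps)|\zeta_j|\big].
\]
Let $A_j$ be the supremum of $\max_i(|\xi_i|+|\dot\xi_i|/U)$ up to the start of $I_j$. We claim that
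\begin{equation}\label{D8}
|\nu_{j-1}\cdot\zeta_j|\ge\tfrac12|\zeta_j|,\qquad A_j\le C|\zeta_j|,\qquad Q|\Xi|\le CU^{1/2}|\zeta_j| .
\end{equation}
For $j=1$ this follows from \eqref{D6} and \eqref{D7}, because $\nu_0=e_2$. Suppose that it holds for $j$. Then $|\kappa_j|\asymp U^2|\zeta_j|$, and $\kappa_j$ points along $\pm\nu_j$ up to $O(\eps)$. In particular $A_j=O(|\kappa_j|/U^2)$. By \eqref{D7}, the probes other than $0$ and $j$ keep $|\xi_i|+|\dot\xi_i|/U\le C|\zeta_j|$ until the next encounter. Therefore
\[
\zeta_{j+1}=\big(\kappa_j+o(1)|\kappa_j|\big)/U,\qquad A_{j+1}\le2|\kappa_j|/U .
\]
This proves \eqref{D8} for $j+1$, with constants independent of $j$, and $|\zeta_{j+1}|\ge cU|\zeta_j|$.

The last encounter gives (a) and (b), since $\nu_J=e_2$. Moreover $p\,\cE_n=|\zeta_J|\ge e^{Q}|y_0|$. For $n=L$ this gives $\eta\le e^{-Q_L}\cE_L$. For $n<L$ we have $|y_0|\ge\ell_{n+1}^4\gamma_{n+1}$, and $\log(K_{n+1}/\ell_{n+1}^4)$ is bounded by a power of $\log Q$. This gives (c) and closes the induction. Finally, (a) and (c) give $\cE_{n+1}\le C\gamma_{n+1}/p_{n+1}=o(\gamma_n)\le\frac12\cE_n$.
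\end{proof}

\section{Non-uniqueness and the mean-field limit}\label{sec:5}

We first choose the size of the perturbation. Then we show that it can be produced by a very small change of the initial datum.

\begin{lemma}\label{L5.1}
For each $\vartheta\in[0,1]$ there is an admissible $\eta\le e^{-Q_L}$ with $\cE_1=\vartheta\eps$.
\end{lemma}
\begin{proof}
The value $\eta=0$ is admissible. The admissible set is bounded by $e^{-Q_L}$, by Theorem \ref{T4.1}. It is closed, since (A3)--(A5) bound the support and the spatial density. Let $[0,\eta_*]$ be its component containing $0$. At $\eta_*$, the lenses and bodies of $\tilde Z$ solve the equations which define $\mathcal T$, with the old configuration equal to the new one. By Lemma \ref{L3.2}, all inequalities in (A3)--(A5) are strict, except possibly those for the aiming errors. By continuous dependence and the maximality of $\eta_*$, we must have $\max_n\cE_n=\eps$. By Theorem \ref{T4.1} this maximum is $\cE_1$. The intermediate value theorem finishes the proof.
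\end{proof}

\begin{lemma}\label{L5.2}
If $\eta\le e^{-Q_L}$ and $L$ is large, the perturbed solution extends backward from $t_L$ to a smooth solution on $[0,1]$. On $[0,t_L]$, its distance from the solution of Theorem \ref{T3.1} tends to zero in every $C^k$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Use physical units, and let constants depend on $\mathcal N_1$. Let $\varpi=K_{L-1}+\sum_{k<L}\varpi_k$, with $\varpi_k$ from \eqref{C11}. By Lemma \ref{L3.1}, (A1)--(A4) and \eqref{C10}, the unperturbed solution has $a\le C\varpi$ and $\Lambda\le C\varpi^2$ on its whole support for $t\le t_L$. Note that generation $L$ is not yet active. We have $\int\varpi\le CK_{L-1}$. Put $\mathcal P=\exp(Q_L^{1/2})$. Both solutions are bounded by $\mathcal P$ at $t_L$, and hence at earlier times by \eqref{B1}.

Go backward as long as $\sup|\delta Z|\le e^{-Q_L/2}$. Then the supports are bounded and both spatial densities are at most $C\mathcal P$. Fix $0<\gamma<1-\beta$. Since $|x|^{-1-\beta-\gamma}$ is locally integrable, the values of $a$ and $\Lambda$ at corresponding labels differ by at most $C\mathcal P\sup|\delta Z|^\gamma\le1$. By \eqref{B2},
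\[
\sup|\delta\dot V|\le C\big(\varpi\sup|\delta V|+\varpi^2\sup|\delta X|\big).
\]
So \eqref{B5} gives $\sup|\delta Z|\le\mathcal Pe^{-Q_L}$, and the solution extends to time $0$.

By \eqref{B5} again, the linearized flows of both solutions are bounded by $\mathcal P$ between any two times in $[0,t_L]$. Induction on $k$ with \eqref{B1} then bounds both solutions by $\mathcal P^{C_k}$ in $C^k$. Their difference is at most $Ce^{-Q_L/2}$ when tested against $1$-Lipschitz functions. Interpolation gives the convergence in every $C^k$.
\end{proof}

\begin{theorem}\label{T5.1}
Let $d\ge2$ and $0<\beta<1$. There are a probability density $f^{\rm in}\in C_c^\infty(\bbr^{2d})$, a time $T\in(0,1)$, and pairwise distinct weak solutions $f^\vartheta$, $\vartheta\in[0,1]$, of \eqref{A2} on $[0,1]$ with datum $f^{\rm in}$, such that the following assertions hold.
\begin{enumerate}
\item The solutions coincide on $[0,T]$. They are smooth on $[0,T)$, and $\|a[f^\vartheta(t)]\|_{L^\infty}\to\infty$ as $t\uparrow T$.
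\item Each $f^\vartheta$ is smooth on $[0,1]\times\{x\ne0\}$ and satisfies the energy equality.
\item Each $f^\vartheta$ is the limit in $C([0,1];L^1)$ of smooth solutions on $[0,1]$ whose data converge to $f^{\rm in}$ in $C_c^\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $L$ and $\vartheta$, consider $\tilde Z$ with $\eta$ from Lemma \ref{L5.1}. Fix $n$ and let $L>n$. The generations $1,\dots,n$ have supports and spatial densities bounded independently of $L$. The inner generations satisfy \eqref{C12} until $t_n$, and afterwards they stay at a fixed positive distance from these. So $f_n$ is bounded in every $C^k$ and is Lipschitz in time, uniformly in $L$. By a diagonal argument, choose a sequence of $L$ along which every $f_n$ converges for $\vartheta=0$. For each other $\vartheta$, choose a subsequence with the same property. Let $f^\vartheta$ be the sum of the limits.

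The mass of $f_n$ is at most $CQ_n\ell_n^\beta$, and on its support $a\le K_{n+1}^C$. The product of these bounds is summable. So the convergence holds in $C([0,1];L^1)$, we can pass to the limit in the nonlinear term, and $f^\vartheta$ is a weak solution. The supports of the $f_n$ shrink to the origin, which gives (2).

The perturbation starts at $t_L$, and $t_L\to T$. So all $f^\vartheta$ agree on $[0,T]$. By \eqref{C12} they are smooth on $[0,T)$, and their common datum $f^{\rm in}$ is the limit in $C_c^\infty$ of the data in Theorem \ref{T3.1}. The anchors give $a(t,0)\ge Q_n$ for $t\ge t_n$. This proves (1), and (3) follows from Lemma \ref{L5.2}.

The identity $\cE_1=\vartheta\eps$ passes to the limit. So the probes of generation $1$ follow different paths for different $\vartheta$. Near these probes the field is Lipschitz, so it determines their paths. Hence the $f^\vartheta$ are pairwise distinct. Finally, the scaling of Section \ref{sec:2} normalizes the mass to one.
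\end{proof}

\begin{corollary}\label{C5.1}
For each $\vartheta\in[0,1]$ there are $N$-particle solutions of \eqref{A1} whose empirical measures $\mu^N(t)$ converge weakly to $f^\vartheta(t)$, uniformly on $[0,1]$. In particular, there are particle solutions with $\mu^N(0)\to f^{\rm in}$ such that $\mu^N(t)$ has no limit at some time $t\in(T,1]$.
\end{corollary}
\begin{proof}
Rescale the smooth solutions in Theorem \ref{T5.1}(3) to mass one, apply Lemma \ref{L2.1}, and use a diagonal argument. For the second claim, take $\vartheta=0$ for even $N$ and $\vartheta=1$ for odd $N$.
\end{proof}

\begin{remark}
Propagation of chaos in the sense of Kac \cite{Sz} also fails. Choose the initial configuration for $\vartheta=0$ or for $\vartheta=1$ with probability $1/2$ each, and label the particles at random. These laws are $f^{\rm in}$-chaotic. At a time when $f^0\ne f^1$, the empirical measure has a random limit, so the evolved laws are not chaotic.
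\end{remark}

\section{Summary}\label{sec:6}

The uniqueness and stability of the weakly singular C-S dynamics on the real line do not extend to the kinetic equation in higher dimensions. For all $d\ge2$ and $0<\beta<1$, a smooth compactly supported datum can have a continuum of solutions. Neither the energy equality, nor smooth approximation, nor particle approximation selects one of them. Our datum is specially designed, and we make no claim about generic data. We also do not determine the limit of particle systems sampled independently from $f^{\rm in}$ itself. It would be interesting to know whether that limit can be random.

\appendix
\section{Proof of the bound \eqref{C12}}\label{app:A}

Let $\ell_n(t)$ equal $1/G_{n-1}$, $\ell_nE$ and $\ell_n$ in the dormant, compressed and active phases. This function is continuous. We describe generation $n$ in the variables $z/\ell_n(t)$, with mass unit $\ell_n^\beta$. Its \emph{free part} is the whole generation for $t\le t_n$, and the lenses for $t_n\le t\le t_{n+1}$. We call a quantity \emph{moderate} if it is at most $G_{n-1}^{C_k}$, with $C_k$ independent of $n$ and $L$; here $G_0=Q_4$. We prove that the free part has moderate $C^k$ norm. In the dormant phase this is \eqref{C12}.

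The supports are moderate, and so are the $C^k$ norms of the parts at the times at which they are prescribed. By \eqref{C4}, the bound on $\delta V$ before it, and Lemma \ref{L3.4}, the flow from these times has moderate derivative on the support. Its Jacobian and the inverse of its Jacobian are moderate too. Indeed, $\int a\le C$ along a lens on $[t_n,t_{n+1}]$, $\int|a-2Q_{n-1}|\le C$ during compression, and $\int a\le\log G_{n-1}$ in the dormant phase. By Cramer's rule, the linearized flow between any two times is moderate. With \eqref{B1}, this also settles the case $k=0$.

Suppose that the claim holds for $k-1$ and all $n$. We check that the derivatives of orders $1,\dots,k$ of $F$ and $a$ are moderate on the support of the free part of generation $n$. Passing from physical variables to $z/\ell_n(t)$ does not increase these derivatives. There are four kinds of sources.
\begin{itemize}
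\item The free part itself, and outer generations which are not yet active. Use the induction hypothesis and $\psi,\nabla\psi\in L^1_{\rm loc}$.
\item Active outer generations. They lie at physical distance at least $1/G_{n-1}$.
\item If generation $n$ is active, its bodies and the inner generations. They lie at distance at least $cb$ from the lenses in $n$-units, by (A3) and Lemma \ref{L3.1}(iv).
\item If generation $n$ is not active, the inner generations. They are dormant, and by the induction hypothesis the sum of their physical $C^{k-1}$ norms is bounded independently of $n$ and $L$.
\end{itemize}
Differentiate the characteristic equations up to $k$ times and use Duhamel's formula with the linearized flow. This shows that the flow and its inverse have moderate $C^k$ norms on the support. Then \eqref{B1} gives the claim for $k$.\qed

\section{Proof of Lemma \ref{L2.1}}\label{app:B}

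We follow the approach of \cite{BP,HJ,HKPZ}. Constants may depend on $f$. Fix $\gamma\in(\frac1{3-\beta},\frac12)$, and put $r=N^{-\gamma}$ and $\psi_r=\min\{\psi,r^{-\beta}\}$. Draw $N+N'$ independent points from $f(0)$, where $N'=\lceil N^2r^4\log^5N\rceil$. Let $\bar z_i(t)$ be the characteristics of $f$ issued from them. The expected number of pairs at initial phase space distance less than $r\log N$ is $o(N')$. So with high probability we can delete $N'$ points and leave no such pair. With high probability, the remaining points also satisfy, for all $i$ and $t$,
\begin{gather*}
\frac1N\sum_j\psi_r(\bar x_i-\bar x_j)(\bar v_j-\bar v_i)=F[f](\bar z_i)+o(r),\qquad\frac1N\sum_j(r+|\bar x_i-\bar x_j|)^{-1-\beta}\le C,\\
\#\{j:\ \min_t|\bar x_i-\bar x_j|\le3r\}\le CNr .
\end{gather*}
These follow from Bernstein's inequality on a polynomially fine grid of times. In the first sum the fluctuation is $O(N^{-1/2}\log N)$, since $2\beta<d$. The truncation error is $O(r^{d-\beta})$, and the deletion costs $O(N'r^{-\beta}/N)=o(r)$. In the second sum the terms have bounded mean and are at most $N^{1-c}$. In the third bound each $j$ is counted with probability $O(r^{d-1})$.

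Fix such points, and let $z_i$ solve \eqref{A1} with the same initial values. Work on the largest interval on which $\Delta=\max_i|z_i-\bar z_i|\le r$. If $|x_i-x_j|\le r$ at some time, then $|\bar x_i-\bar x_j|\le3r$. As the flow of $f$ is bi-Lipschitz, $\bar w=\bar v_i-\bar v_j$ then has size at least $cr\log N$. So $v_i-v_j$ stays within $|\bar w|/2$ of $\bar w$ during a time interval of fixed length. Thus the collisions are transversal and finite in number, and
\[
\int(\psi-\psi_r)(x_i-x_j)\,|v_i-v_j|\,dt\le Cr^{1-\beta}.
\]
The three bounds above now give $\Delta(t)\le C\int_0^t\Delta+o(r)+Cr^{2-\beta}$. Hence $\Delta=o(r)$ on $[0,1]$. The law of large numbers for the $\bar z_i$ finishes the proof.\qed

\end{document}
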